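\documentclass[12pt]{article}

\usepackage[a4paper,left=30mm,right=20mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath}
\usepackage{cite}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\newcommand{\II}{I\!I}
\newcommand{\Ec}{\mathcal{E}}

\title{Self-similarity of hadron production in $pp$ and $AA$ collisions at arbitrary rapidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

The self-similarity parameter $\Pi$ of Baldin's approach has been known in exact analytical form only at zero rapidity. We obtain it at any rapidity $y$, transverse momentum and initial energy, and show that it is the minimum of the mid-rapidity expression over the rapidity of a moving source. For the exponential spectrum this fixes the antiproton to proton ratio at any $y$ through its central value, within explicit two-sided bounds. The result follows the BRAHMS $pp$ data at $0\le y\le 2.9$ with no new parameters, up to a normalization of the size of the systematic error. We also derive the rapidity dependence of the inverse slope, the limiting fragmentation of $\Pi$, and a universal relation between the effective temperature and baryon chemical potential.

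\section{Introduction}
\label{intro}

Statistical ideas entered the physics of multiple production with the works of Fermi \cite{Fermi}, Pomeranchuk \cite{Pom}, Landau \cite{Landau} and Hagedorn \cite{Hag}. In present thermal models the rapidity dependence of the spectra comes from sources distributed along the collision axis \cite{SSH}. Their baryon chemical potential $\mu_B$ is fitted as a function of the source rapidity \cite{BC,BB}. In \cite{BC} the temperature of every source is assumed to lie on the empirical freeze-out curve \cite{CORW}. String models describe the rapidity dependence of baryon ratios through the transfer of a string junction, see for example \cite{MRS}.

The self-similarity approach starts from kinematics instead. Following the minimal mass hypothesis of Stavinsky \cite{Stav}, one looks for the lightest pair of colliding constituents that can produce the observed hadron. Its mass defines the parameter $\Pi$, and the spectrum is taken to be a universal function of $\Pi$ \cite{BaBa}. A similar conservation law with a different extremum principle is used in $z$-scaling \cite{ZT}.

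Baldin and Malakhov \cite{BM} reduced the determination of $\Pi$ to a quartic equation (see also the Appendix of \cite{LM}) and solved it at $y=0$. With this solution Artemenkov, Lykasov and Malakhov \cite{ALM} described the energy dependence of the central $\bar p/p$ ratio and of the inverse slope of pion spectra,
\begin{equation}
T(0)=Cm_0\,(1-4m_0^2/s),
\label{T0}
\end{equation}
where $m_0$ is the nucleon mass and $C$ is a constant. Later applications to nuclei \cite{LM}, kaons \cite{LMZ} and antinuclei \cite{MZ} also concern the central region. The closest work to ours is that of Malakhov and Lykasov \cite{ML}, who neglected $\sh y$ compared to $\ch y$ and applied the resulting formula at $|y|\le 0.3$. A variant of this approximation is used in the recent paper \cite{GLMZ}. To our knowledge, no exact analytical treatment of $y\ne0$ has been given.

In this paper we remove the restriction on $y$. The main results are Eq.~(\ref{main}) for $\Pi$, with its closed solution, the bounds (\ref{bound}) on the antibaryon to baryon ratio, and Eq.~(\ref{Ty}), which extends Eq.~(\ref{T0}) to all rapidities.

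\section{The parameter of self-similarity and the conservation law}
\label{se2}

Let a hadron with mass $m$ and four-momentum $p$ be produced in a collision of nuclei $I$ and $\II$. In the nucleon-nucleon c.m.s.\ the nuclei have rapidities $+Y$ and $-Y$ and four-velocities $u_I$ and $u_{\II}$. We denote
\begin{equation}
c=\ch Y=\frac{\sqrt s}{2m_0},\qquad v=\sh^2Y=c^2-1,\qquad \gamma=u_I\cdot u_{\II}=1+2v .
\end{equation}
The hadron has rapidity $y$ and transverse mass $m_t=(m^2+p_t^2)^{1/2}$. Its energy is $E=m_t\ch y$ and its longitudinal momentum is $p_z=m_t\sh y$.

The constituents taking part in the interaction carry the four-momentum $Q=m_0(N_Iu_I+N_{\II}u_{\II})$, where $N_I,N_{\II}\ge0$ are the cumulative numbers. They obey the conservation law \cite{BaBa,BM}
\begin{equation}
(Q-p)^2=(N_Im_0+N_{\II}m_0+M)^2 ,
\label{law}
\end{equation}
and the recoil $Q-p$ must have positive energy. The mass $M$ takes care of the quantum numbers: $M=0$ for pions, $M=m_\Lambda-m_0$ for $K^+$, $M=m$ for $K^-$, antinucleons and antinuclei, and $M=-m$ for nucleons and nuclei. We only need $M\ge-m$. We take $p_t>0$; the values at $p_t=0$ follow by continuity.

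The self-similarity parameter and the inclusive spectrum are
\begin{equation}
\Pi=\min\frac{\sqrt{Q^2}}{2m_0},
\label{defPi}
\end{equation}
\begin{equation}
\rho\equiv E\frac{d^3\sigma}{d^3p}=A_I^{(1+N_I)/3}A_{\II}^{(1+N_{\II})/3}F(\Pi),
\label{spec}
\end{equation}
where the minimum is taken over the solutions of Eq.~(\ref{law}) and $A_I$, $A_{\II}$ are the atomic numbers. The simplest choice is $F\propto\exp(-\Pi/C)$. In \cite{ALM} it is used with $C=C_2=0.125$ for the $\bar p/p$ ratio, and with $C=C_q=0.147$ for the quark part of the pion spectrum. Equations (\ref{law})--(\ref{spec}) are the postulates of the approach, and our results are consequences of them.

As in \cite{BM}, we introduce
\begin{equation}
\Phi_{I}=\frac{m_t\ch(Y-y)+M}{2m_0v},\quad
\Phi_{\II}=\frac{m_t\ch(Y+y)+M}{2m_0v},\quad
\Phi_M=\frac{M^2-m^2}{4m_0^2v}.
\label{Phi}
\end{equation}
Both $\Phi_I$ and $\Phi_{\II}$ are positive. The difference $q$ between the left and right sides of Eq.~(\ref{law}) is
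\begin{equation}
q=4m_0^2v\,\bigl[(N_I-\Phi_{\II})(N_{\II}-\Phi_I)-D\bigr].
\label{hyp}
\end{equation}
Using $\ch(Y-y)\ch(Y+y)=v+\ch^2y$, one finds
\begin{equation}
D\equiv\Phi_I\Phi_{\II}+\Phi_M=\frac{(E+Mc)^2+vp_t^2}{4m_0^2v^2}>0 .
\label{D}
\end{equation}

\section{Self-similarity parameter at arbitrary rapidity}
\label{se3}

It is convenient to replace $N_I$ and $N_{\II}$ by the mass $W$ and the rapidity $\eta$ of the vector $Q$, which we call the source:
\begin{equation}
N_{I}=\frac{W}{m_0}\frac{\sh(Y+\eta)}{\sh 2Y},\qquad
N_{\II}=\frac{W}{m_0}\frac{\sh(Y-\eta)}{\sh 2Y},\qquad |\eta|\le Y .
\label{NW}
\end{equation}
Then $m_0(N_I+N_{\II})=\kappa W$ and $Q\cdot p=WE_*$, where
\begin{equation}
\kappa=\frac{\ch\eta}{\ch Y},\qquad E_*=m_t\ch(y-\eta).
\end{equation}
The conservation law becomes a quadratic equation for $W$:
\begin{equation}
q(W)=(1-\kappa^2)W^2-2(E_*+\kappa M)W+m^2-M^2=0 .
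\end{equation}
The recoil energy in the rest frame of the source is $W-E_*$, so we need a root $W>E_*$. Note that
\[
q(E_*)=-(E_*^2-m^2)-(\kappa E_*+M)^2<0 .
\]
For $|\eta|<Y$ there is therefore exactly one such root, the larger one. For $|\eta|=Y$ the function $q$ is linear and decreasing, and there is none. Thus we have, for every hadron and at every energy,
\begin{equation}
\Pi(s,m_t,y)=\min_{|\eta|<Y}\ \Pi_0\Bigl(m_t\ch(y-\eta),\ \frac{\ch\eta}{\ch Y}\Bigr),
\label{main}
\end{equation}
where
\begin{equation}
\Pi_0(E_*,\kappa)=\frac{E_*+\kappa M+\sqrt{(E_*+\kappa M)^2+(1-\kappa^2)(M^2-m^2)}}{2m_0(1-\kappa^2)} .
\label{Pi0}
\end{equation}
The function $\Pi_0(m_t,2m_0/\sqrt s)$ is the mid-rapidity solution of \cite{BM}. Hence $\Pi$ at rapidity $y$ is the least of the mid-rapidity values taken at the transverse mass $m_t\ch(y-\eta)$ and the reduced initial energy $\sqrt s/\ch\eta$.

Let us show that the minimum is attained at a single point and find this point. When $W$ grows at fixed $\eta$, the point $(N_I,N_{\II})$ enters the quadrant $N_I>\Phi_{\II}$, $N_{\II}>\Phi_I$. By Eqs.~(\ref{hyp}) and (\ref{D}), $q$ is negative at the entry and then increases to infinity. The larger root thus lies in this quadrant, and the physical solutions are exactly
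\begin{equation}
N_I=\Phi_{\II}+\sqrt D\,z,\qquad N_{\II}=\Phi_I+\sqrt D/z,\qquad 0<z<\infty .
\label{Nz}
\end{equation}
The ratio $N_I/N_{\II}$ increases both with $z$ and with $\eta$, so these two variables are monotonic functions of each other. Substituting Eq.~(\ref{Nz}), we get
\begin{equation}
\frac{W^2}{m_0^2}=N_I^2+N_{\II}^2+2\gamma N_IN_{\II}
=\mathrm{const}+D\Bigl(z^2+\frac1{z^2}+2az+\frac{2b}{z}\Bigr),
\label{W2}
\end{equation}
where $a=(\Phi_{\II}+\gamma\Phi_I)/\sqrt D$ and $b=(\Phi_I+\gamma\Phi_{\II})/\sqrt D$ are positive. This is a strictly convex function of $\ln z$, which tends to infinity at both ends. It has one local minimum, located at the only positive root of
\begin{equation}
z^4+az^3-bz-1=0 .
\label{quartic}
\end{equation}
Up to a rescaling of $z$, this is the quartic of \cite{BM,LM}.

We solve it by Ferrari's method. Let $h$ be any real root of the cubic
\begin{equation}
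8h^3+(8-2ab)h+a^2-b^2=0,
\label{cubic}
\end{equation}
given by Cardano's formula, and put $H=\sqrt{1+h^2}$ and $r=(ah+b)/(2H)$. Equation (\ref{cubic}) is equivalent to $r^2=a^2/4+2h$. The left side of Eq.~(\ref{quartic}) is therefore equal to $(z^2+az/2+h)^2-(rz+H)^2$, that is, to
\[
\bigl[z^2+(a/2-r)z+h-H\bigr]\bigl[z^2+(a/2+r)z+h+H\bigr].
\]
Since $h-H<0$, the first factor contains the positive root:
\begin{equation}
z=\frac12\Bigl[r-\frac a2+\sqrt{\Bigl(r-\frac a2\Bigr)^2+4(H-h)}\,\Bigr],\qquad
\Pi=\frac12\sqrt{N_I^2+N_{\II}^2+2\gamma N_IN_{\II}} .
\label{closed}
\end{equation}
Together with Eq.~(\ref{Nz}), this gives $\Pi$ and both cumulative numbers in closed form. At $y=0$ we have $a=b$ and $z=1$, which recovers $N_I=N_{\II}$.

The limits $N_I\le A_I$ and $N_{\II}\le A_{\II}$ are easy to impose. They confine $z$ to an interval, which is empty outside the kinematically allowed region. By convexity, a root lying outside this interval has to be replaced by the nearest endpoint. Below we use the unrestricted minimum, which is the relevant one wherever it satisfies these limits.

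One can now see the meaning of the approximation made in \cite{ML}. Equations (11) and (12) of that paper are the value of our Eq.~(\ref{main}) at $\eta=0$, so they keep the source at rest in the c.m.s. The derivative of $\Pi_0$ with respect to $\eta$ at this point is $-m_t\sh y\;\partial\Pi_0/\partial E_*$, and $\partial\Pi_0/\partial E_*>0$. The approximation therefore overestimates $\Pi$ at every $y\neq0$. We shall see in Section~\ref{se5} that the difference appears already in the $y^2$ term.

\section{Ratio of antibaryons to baryons outside the central rapidity region}
\label{se4}

For $M=\pm m$ the square root in Eq.~(\ref{Pi0}) equals $E_*+\kappa M$, and
\begin{equation}
m_0\Pi=G(\Ec,p_z)\equiv\min_{|\eta|<Y}\frac{\Ec\ch\eta-p_z\sh\eta}{1-\kappa^2},\qquad \Ec=E+\frac Mc .
\label{G}
\end{equation}
The function $G$ is homogeneous of degree one and is defined in the cone $c\Ec>|p_z|\sh Y$.

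The sign of $M$ enters only through a shift of the energy. This is also true of $N_I$ and $N_{\II}$, because $\Phi_M=0$ and $\Phi_{I,\II}=(c\Ec\mp p_z\sh Y)/(2m_0v)$. Consequently, for any universal function $F(\Pi)$ and any nuclei, the spectra of antibaryons ($a$) and baryons ($b$) are related by
\begin{equation}
\rho_a(E,p_z)=\rho_b\Bigl(E+\frac{4mm_0}{\sqrt s},\,p_z\Bigr).
\label{shift}
\end{equation}
This relation tests the self-similarity hypothesis independently of the form of $F$.

Consider now the exponential spectrum in $pp$ collisions, where the nuclear factors in Eq.~(\ref{spec}) equal one. The ratio is $R=\rho_a/\rho_b=\exp(-\Delta\Pi/C)$ with $\Delta\Pi=\Pi_a-\Pi_b$. At $y=0$ it does not depend on $p_t$ \cite{BM,ALM}:
\begin{equation}
\Delta\Pi(0)=\frac{2mc}{m_0v},\qquad R(0)=\exp\Bigl(-\frac{2mc}{Cm_0v}\Bigr).
\label{R0}
\end{equation}
We shall show that at all energies, rapidities and transverse momenta
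\begin{equation}
\frac{\ch y}{1+\sh^2y/\ch^2Y}\ \le\ \frac{\ln R(y,p_t)}{\ln R(0)}\ \le\ \ch y ,
\label{bound}
\end{equation}
and that $R$ does not decrease with $p_t$ at fixed $y$. By symmetry it is enough to take $y>0$.

We first solve the minimization in Eq.~(\ref{G}) parametrically. Denote
\begin{equation}
w=\sh^2\eta,\qquad X=(v+w)\ch\eta,\qquad Z=(v+w+2)\sh\eta ,
\end{equation}
so that $1-\kappa^2=(v-w)/c^2$ and $X\ch\eta-Z\sh\eta=v-w$. The stationarity condition in $\eta$ reads $\Ec Z=p_zX$. It gives
\begin{equation}
\Ec=\frac{G}{c^2}X,\qquad p_z=\frac{G}{c^2}Z .
\label{param}
\end{equation}
From $X'=(v+3w+2)\sh\eta$ and $Z'=(v+3w+2)\ch\eta$ we have
\begin{equation}
\Bigl(\frac XZ\Bigr)'=-\frac{(v+3w+2)(v-w)}{Z^2}<0 .
\label{mono}
\end{equation}
As $\eta$ goes from $0$ to $Y$, the ratio $X/Z$ falls from infinity to $\tanh Y$. Each point of the cone with $p_z>0$ thus corresponds to one value of $\eta$, and this value decreases with $\Ec$ at fixed $p_z$.

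At the minimum only the explicit dependence on $\Ec$ has to be differentiated, so
\begin{equation}
G_{\Ec}\equiv\frac{\partial G}{\partial\Ec}=\frac{c^2\ch\eta}{v-w},\qquad
\frac{dG_\Ec}{d\eta}=\frac{c^2Z}{(v-w)^2}.
\label{GE}
\end{equation}
The quantity we need is
\begin{equation}
\Delta\Pi=\frac1{m_0}\int_{E-m/c}^{E+m/c}G_\Ec(\Ec,p_z)\,d\Ec
=\frac{m}{m_0c}\int_{-1}^{1}G_\Ec\Bigl(\ch y+\frac{\tau m}{cm_t},\,\sh y\Bigr)d\tau .
\label{int}
\end{equation}

To get the upper bound, introduce $S=(c^2\Ec^2-vp_z^2)^{1/2}$. The identity
\[
c^2X^2-vZ^2=(v-w)^2(1+v+w)
\]
and Eqs.~(\ref{param}), (\ref{GE}) give
\begin{equation}
\frac{\partial S}{\partial\Ec}=\frac{c^2\Ec}{S}=G_\Ec\,\frac{v+w}{\sqrt{1+v+w}}\ \ge\ \frac vc\,G_\Ec ,
\end{equation}
since $x/\sqrt{1+x}$ increases with $x$. Hence $\Delta\Pi\le c\,(S_a-S_b)/(m_0v)$, where $S_a$ and $S_b$ are the values at $\Ec=E\pm m/c$:
\[
S_{a,b}^2=(cm_t\pm m\ch y)^2+p_t^2\sh^2y .
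\]
By the triangle inequality $S_a-S_b\le2m\ch y$. So $\Delta\Pi\le\Delta\Pi(0)\ch y$, which is the right side of Eq.~(\ref{bound}).

To get the lower bound, we combine Eqs.~(\ref{mono}) and (\ref{GE}):
\begin{equation}
\frac{\partial^2G}{\partial\Ec^2}=-\frac{c^2}{p_z}\cdot\frac{(v+w+2)^3\sh\eta}{(v-w)^3}\cdot\frac{w}{v+3w+2}.
\end{equation}
The last two factors are positive and increase with $\eta$, while $\eta$ decreases with $\Ec$. Therefore $G_\Ec$ is a convex function of $\Ec$. The average of a convex function over a symmetric interval does not decrease with the length of the interval. By Eq.~(\ref{int}), $\Delta\Pi$ then does not increase with $m_t$, which proves the statement about the $p_t$ dependence. It also gives
\begin{equation}
\frac{\Delta\Pi}{\Delta\Pi(0)}\ \ge\ \frac{v}{c^2}\,G_\Ec(\ch y,\sh y)=\frac{v\ch\eta}{v-w}.
\label{low1}
\end{equation}
Here $\eta$ corresponds to the point $(\ch y,\sh y)$, that is,
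\begin{equation}
\ch y=\frac XL,\qquad \sh y=\frac ZL,\qquad L^2\equiv X^2-Z^2=v^2-w(2v+3w+4).
\label{L}
\end{equation}
A direct expansion shows that
\[
2Z^2-c^2(v^2-L^2)=w\,(2w^2+vw+2v+5w+4)\ge0 .
\]
It follows that $c^2L^2+Z^2\ge c^2(v^2+L^2)/2\ge c^2vL$, and
\begin{equation}
\frac{\ch y}{1+\sh^2y/c^2}=\frac{c^2XL}{c^2L^2+Z^2}\ \le\ \frac{(v+w)\ch\eta}{v}\ \le\ \frac{v\ch\eta}{v-w}.
\end{equation}
Together with Eq.~(\ref{low1}), this proves the left side of Eq.~(\ref{bound}).

The bounds do not contain $p_t$, so they also hold for the ratio of yields in any $p_t$ window. They are close to each other when $\sh^2y\ll\ch^2Y$, which at collider energies covers most of the rapidity range. There we have $R(y)\simeq R(0)^{\ch y}$.

In Table~\ref{tab1} we compare Eq.~(\ref{bound}) with the BRAHMS data at $\sqrt s=200$~GeV \cite{BRAHMS}. We take $m=m_0=0.938$~GeV and the earlier value $C=0.125$, which give $c=106.6$ and $\ln R(0)=-0.1501$.

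The limits $N_I,N_{\II}\le1$ play no role here. Indeed, for $y\ge0$ we have $b\ge a$, so Eq.~(\ref{quartic}) implies $1\le z^2\le b/a\le\Phi_{\II}/\Phi_I$. With $D=\Phi_I\Phi_{\II}$, both cumulative numbers are then at most $2\Phi_{\II}$. This is below $0.41$ for $y\le2.9$ and $p_t\le2$~GeV$/c$.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
$y$ & BRAHMS \cite{BRAHMS} & lower bound on $R$ & upper bound on $R$\\
\hline
0.0 & $0.78\pm0.03$ & 0.861 & 0.861\\
0.4 & $0.76\pm0.03$ & 0.850 & 0.850\\
0.6 & $0.74\pm0.03$ & 0.837 & 0.837\\
0.7 & $0.74\pm0.02$ & 0.828 & 0.828\\
0.8 & $0.78\pm0.03$ & 0.818 & 0.818\\
1.2 & $0.75\pm0.02$ & 0.762 & 0.762\\
1.8 & $0.54\pm0.03$ & 0.627 & 0.627\\
2.0 & $0.45\pm0.05$ & 0.569 & 0.569\\
2.7 & $0.34\pm0.04$ & 0.326 & 0.327\\
2.9 & $0.29\pm0.09$ & 0.255 & 0.257\\
\hline
\end{tabular}
\end{center}
\caption{The $\bar p/p$ ratio in $pp$ collisions at $\sqrt s=200$~GeV and the bounds given by Eq.~(\ref{bound}). The errors are statistical; the data have an additional systematic error of 8\%.}
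\label{tab1}
\end{table}

One can see that the calculation reproduces the central plateau and the fall of the ratio by a factor of about three. It lies about 10\% above the central points. If we treat the systematic error as a common normalization and multiply the calculated values by $0.92$, the statistical errors give $\chi^2\simeq15$ for ten points. The predicted variation of $R$ with $p_t$ is at most about 1\%, and no significant $p_t$ dependence was observed in \cite{BRAHMS}.

The $\eta=0$ approximation of \cite{ML}, if continued to these rapidities, gives $R=0.861$ at all $y$. No constant can do better than $\chi^2\simeq185$. In the variant of \cite{GLMZ}, written for kaons at small $y$, the term containing $M$ is also multiplied by $\ch y$. Applied to protons with the factor $1-4m_0^2/s$ in the denominator, it would give $R(0)^{\ch y}$, one end of our interval. However, it does so by multiplying both $\Pi_a$ and $\Pi_b$ by $\ch y$. At $y=2.9$ each of them then exceeds the value of Eq.~(\ref{G}) at $\eta=y$, and hence the exact one, by a factor of more than eight.

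\section{Further consequences of Baldin's approach}
\label{se5}

Let us turn to the inverse slope. Equation (\ref{T0}) was obtained in \cite{ALM} by neglecting the hadron mass. For $m=M=0$ we have $m_0\Pi=m_tG(\ch y,\sh y)$, and Eqs.~(\ref{param}) and (\ref{L}) give $G(\ch y,\sh y)=c^2/L$. The spectrum is therefore proportional to $\exp[-m_t/T(y)]$ at every rapidity, with
\begin{equation}
T(y)=T(0)\sqrt{1-\frac{w(2v+3w+4)}{v^2}},\qquad
\tanh y=\frac{v+w+2}{v+w}\,\tanh\eta .
\label{Ty}
\end{equation}
By Eq.~(\ref{mono}), $T(y)$ decreases monotonically with $|y|$.

The effect of the pion mass can be bounded uniformly in $y$ and $s$. For $M=0$ the square root in Eq.~(\ref{Pi0}) lies between $E_*p_t/m_t$ and $E_*$, because $E_*\ge m_t$. Taking the minimum over $\eta$, we get
\begin{equation}
\frac12\Bigl(1+\frac{p_t}{m_t}\Bigr)\frac{m_t}{T(y)}\ \le\ \frac{\Pi}{C}\ \le\ \frac{m_t}{T(y)} .
\end{equation}
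The two sides differ by less than 2\% at $p_t\ge0.5$~GeV$/c$.

At small $y$, Eq.~(\ref{Ty}) gives $\eta=yv/(v+2)+O(y^3)$ and
\begin{equation}
T(y)=T(0)\Bigl[1-\frac{4m_0^2}{s+4m_0^2}\,y^2+O(y^4)\Bigr].
\label{curv}
\end{equation}
The $\eta=0$ approximation gives instead $T(0)/\ch y\simeq T(0)(1-y^2/2)$. Its $y^2$ coefficient is too large by the factor $(s+4m_0^2)/(8m_0^2)$, which is 43 at $\sqrt s=17.3$~GeV. The exact slope develops a central plateau as the energy grows.

Consider next the fragmentation region, $Y\to\infty$ at fixed $x=e^{y-Y}$. At fixed $\kappa$ and $\eta>0$ we have $\ch(y-\eta)\to(x/\kappa+\kappa/x)/2$, uniformly on closed subintervals of $0<\kappa<1$. The limit of $\Pi_0$ tends to infinity as $\kappa\to0$ and as $\kappa\to1$. For large $Y$ the function in Eq.~(\ref{main}) thus has a local minimum inside a fixed subinterval, and by Section~\ref{se3} this is the global minimum. Therefore, for every hadron,
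\begin{equation}
\Pi\ \to\ \min_{0<\kappa<1}\Pi_0\Bigl(\frac{m_t}{2}\Bigl(\frac x\kappa+\frac\kappa x\Bigr),\,\kappa\Bigr),
\end{equation}
which depends on $y$ and $s$ only through $y-Y$. This is the limiting fragmentation property \cite{BCYY}, seen for the $\bar p/p$ ratio in \cite{BRAHMS}.

For $M=\pm m$ the limit is elementary. With $k_1=m_tx$ and $k_2=m_t/x+2M$, the stationarity condition is $k_2\kappa^4+(3k_1+k_2)\kappa^2-k_1=0$. It has one root in $0<\kappa<1$, and
\begin{equation}
\Pi=\frac{k_1+k_2\kappa^2}{2m_0\kappa(1-\kappa^2)},\qquad
\kappa^2=\frac{2k_1}{3k_1+k_2+\sqrt{(k_1+k_2)(9k_1+k_2)}} .
\label{frag}
\end{equation}
For example, in the massless case at the beam rapidity we have $\kappa^2=\sqrt5-2$, so that $T(Y)/T(0)\to0.60$.

Finally, Eq.~(\ref{G}) connects the approach with thermal models. For a nucleon, a nucleus or their antiparticles with baryon number $B$ we have $M=-Bm_0$, neglecting the binding energy. Equation (\ref{G}) can then be written as
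\begin{equation}
e^{-\Pi/C}=\max_{|\eta|<Y}\ \exp\Bigl[-\frac{m_t\ch(y-\eta)-B\mu_B(\eta)}{T_\eta}\Bigr],
\label{thermal}
\end{equation}
where
\begin{equation}
\mu_B(\eta)=\frac{2m_0^2}{\sqrt s}\,\ch\eta,\qquad
T_\eta=Cm_0\Bigl(1-\frac{\mu_B^2(\eta)}{m_0^2}\Bigr).
\label{curve}
\end{equation}
The exponential spectrum is thus exactly the upper envelope of the Boltzmann distributions of moving sources. The sources at all rapidities and all energies lie on one parabola in the $(\mu_B,T)$ plane. This kind of universality is an assumption in \cite{BC}, whereas here it follows from Eqs.~(\ref{law}) and (\ref{defPi}).

The empirical freeze-out curve is $T=0.166-0.139\mu_B^2-0.053\mu_B^4$ in GeV units \cite{CORW}. When both curves are normalized to one at $\mu_B=0$, they differ by at most about $0.07$ for $0\le\mu_B\le m_0$. The scales are different, since $Cm_0$ is $117$~MeV for $C_2$ and $138$~MeV for $C_q$. Let us stress that $T_\eta$ and $\mu_B$ are effective parameters of the spectrum, and no equilibrium is implied.

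\section{Conclusion}

We have obtained the self-similarity parameter and both cumulative numbers in closed form at arbitrary rapidity, for all hadron species and initial energies. The minimum that defines $\Pi$ is unique, and Eq.~(\ref{main}) expresses it through the mid-rapidity solution for a moving source. The approximation of \cite{ML} corresponds to a source at rest.

Both mid-rapidity results of \cite{ALM} mentioned in the Introduction now extend to all rapidities. The $\bar p/p$ ratio obeys the bounds (\ref{bound}), which follow the BRAHMS data up to $y=2.9$ without new parameters, apart from a normalization of the size of the systematic error. The inverse slope is given by Eq.~(\ref{Ty}). The solution also yields the shift relation (\ref{shift}), limiting fragmentation, and the universal curve (\ref{curve}). The relations (\ref{shift}) and (\ref{Ty}) can be tested with the rapidity-dependent spectra at SPS and NICA energies.

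These results are exact within the postulates of the approach, and they do not determine the function $F$. We have compared only the $\bar p/p$ ratio with measured spectra, using a single exponential, which is known to be insufficient for the $p_t$ spectra themselves at collider energies \cite{ALM}. The Regge factors in the quark and gluon terms of \cite{ALM} were derived for the central region, and we have not extended them to other rapidities. Since the exact $\Pi$ is much flatter in $y$ than the approximate one, the description of pion rapidity distributions in \cite{ML} should be reconsidered together with these factors.

\end{document}
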